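\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newenvironment{remark}{\begin{trivlist}\item {\bf Remark.\,}}%
  {\mbox{}\hfill$\square$\end{trivlist}}

\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Truncated affine Grassmannians need not be pure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point of the affine Grassmannian of $\GL_n$ has a moment polytope, and the
points whose polytopes lie inside it form a truncated affine Grassmannian.
Z.~Chen conjectured that this variety is a Weyl translate of a
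Mirkovi\'c--Vilonen cycle, and that it has an affine paving and hence pure
cohomology. We disprove the first assertion for all $n\ge4$ and the second for
all $n\ge6$, where it fails even for a variety satisfying the first. We show
that the polytope itself is always a Weyl translate of an MV-polytope if and
only if $n\le4$. We also show that, up to Tate twist, every Frobenius
eigenvalue of a smooth projective variety over $\FF_p$ occurs in the
cohomology of a truncated affine Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraic closure of $\FF_p$, and put $\OO=k[[t]]$ and
$\KK=k((t))$. The points of the affine Grassmannian
$\GL_n(\KK)/\GL_n(\OO)$ are the lattices in $\KK^n$. For each Borel subgroup
containing the diagonal torus, the Iwasawa decomposition assigns a coweight to
a lattice $L$. The convex hull of these $n!$ coweights is the moment polytope
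$P(L)$. The \emph{truncated affine Grassmannian} of $L$ is the projective
variety
\[
X(L)=\{L' \mid P(L')\subseteq P(L)\}.
\]
Spherical Schubert varieties are of this form. If $L$ is a generic point of a
Mirkovi\'c--Vilonen cycle (MV-cycle) \cite{MV}, then $P(L)$ is an MV-polytope
in the sense of Anderson \cite{A}, and $X(L)$ contains the cycle.

Z.~Chen studied these varieties as part of a program for paving affine
Springer fibers, aimed at the purity hypothesis of Goresky, Kottwitz and
MacPherson \cite{GKM}. He made the following conjecture and treated the case
$n=3$.

\begin{conjecture}[{Chen \cite[Section 1]{C}}]
For every lattice $L$:
\begin{enumerate}
\item[(i)] some Weyl translate of $X(L)$ is an MV-cycle;
\item[(ii)] $X(L)$ has an affine paving, and so its cohomology is pure.
\end{enumerate}
\end{conjecture}

Our aim is to show that both parts are false, and to measure how far they
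fail. Part (i) would force a Weyl translate of $P(L)$ to be an MV-polytope.
Theorem~\ref{thm:polytopes} says that this consequence holds precisely for
$n\le4$. Part (i) itself already fails for $n=4$: by
Theorem~\ref{thm:components}, the number of irreducible components of $X(L)$
is unbounded. One might hope to save (ii) by assuming (i), but
Theorem~\ref{thm:impure} rules this out for $n\ge6$. One might also hope that
the cohomology is at least of Tate type, and Theorem~\ref{thm:universal} rules
this out too. We do not decide part (ii), taken by itself, for $n=4$ and
$n=5$, and we make no claim about affine Springer fibers.

Several ingredients come from earlier work. We use the description of the
vertices of $P(L)$ through coordinate subspaces, due to Anderson and Kogan
\cite{AK}, and Kamnitzer's characterization of MV-polytopes \cite{K}. The
proof of Theorem~\ref{thm:polytopes} uses the relation between tropical
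Pl\"ucker relations and trees \cite{SS}. The tropical flag varieties for
$n=4,5$ were computed in \cite{BLMM}, but we do not need those computations.
Behind Theorem~\ref{thm:components} lies the fact that distinct MV-polytopes
with the same highest and lowest vertices can be nested; this inclusion order
was studied by Baumann \cite{B}. That the decomposition by moment polytopes
has bad closure relations goes back, for ordinary Grassmannians, to
\cite{GGMS}. Theorem~\ref{thm:universal} adapts the universality arguments of
Mn\"ev \cite{Mn} and of Belkale and Brosnan \cite{BB}, which rest on von
Staudt's constructions.

Section~\ref{sec:main} recalls the lattice model and states the results.
Section~\ref{sec:polytopes} is combinatorial and concerns the polytopes.
Section~\ref{sec:lattices} describes the varieties that serve as
counterexamples. Section~\ref{sec:cohomology} studies their cohomology and
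ends with the proofs of the main theorems.

\section{Main results}\label{sec:main}

In this section we express truncation by inequalities on the projections of a
lattice, recall what we need about MV-cycles, and state our theorems.

\subsection{Lattice model}

Write $[n]=\{1,\dots,n\}$. For $I\subseteq[n]$, let $\bar I$ be its
complement, $V_I\subseteq\KK^n$ the coordinate subspace, and $\pr_I$ the
coordinate projection onto $V_I$. We abbreviate $S\cup\{i,j\}$ to $Sij$, and
$\sum_{i\in I}x_i$ to $x(I)$. A lattice is a free $\OO$-submodule of full
rank, and its degree is
\[
\deg L=\dim_k L/(L\cap\OO^n)-\dim_k\OO^n/(L\cap\OO^n).
\]
Using the same definition inside each $V_I$, set
\begin{equation}\label{eq:z}
z_L(I)=\deg\pr_I(L)=\deg L-\deg(L\cap V_{\bar I}).
\end{equation}
Let $\Delta_{I,J}(g)$ be the minor of $g$ with rows $I$ and columns $J$. If
$L=g\OO^n$, then $\pr_I(L)$ is spanned by the projected columns of $g$, so
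\begin{equation}\label{eq:minors}
z_L(I)=-\min_{|J|=|I|}\val\Delta_{I,J}(g).
\end{equation}

For a permutation $w$, define $\mu^w(L)\in\ZZ^n$ by
\[
\mu^w_{w(1)}+\dots+\mu^w_{w(i)}=z_L(\{w(1),\dots,w(i)\}),
\qquad 1\le i\le n.
\]
These coweights are the vertices of $P(L)$ \cite[Lemma 6.1]{AK}. That
reference works over $\mathbb C$, but the formula holds over any field.
Indeed, $\mu^w$ is invariant under the unipotent group of the flag formed by
the spaces $V_{\{w(i),\dots,w(n)\}}$, and takes the value $\mu$ on
$\bigoplus_i t^{-\mu_i}\OO e_i$. So it labels the orbits in the Iwasawa
decomposition. (The opposite sign convention does not change $X(L)$.)

The lattices $L\cap V_I$ and $L\cap V_J$ meet in $L\cap V_{I\cap J}$, and
their sum lies in $L\cap V_{I\cup J}$. By \eqref{eq:z}, the function $z_L$ is
therefore submodular. For any integer-valued submodular function $z$ with
$z(\emptyset)=0$, put
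\begin{align*}
P(z)&=\{x\in\mathbb R^n\mid x(I)\le z(I)\text{ for all }I,\
x([n])=z([n])\},\\
X(z)&=\{L\mid z_L(I)\le z(I)\text{ for all }I,\ \deg L=z([n])\}.
\end{align*}
By the greedy algorithm \cite{E}, the vertices of $P(z)$ are obtained from $z$
by the formula for $\mu^w$ above, and $z(I)$ is the maximum of $x(I)$ on
$P(z)$. Hence $P(L)=P(z_L)$ and $X(L)=X(z_L)$. The more general varieties
$X(z)$ are the truncations by positive orthogonal families, which are also
considered in \cite{C}.

Each $X(z)$, with its reduced structure, is a projective variety defined over
$\FF_p$. Cohomology always has coefficients in $\overline{\mathbb Q}_\ell$,
$\ell\ne p$, and Frobenius means geometric Frobenius over $\FF_p$. A
projective variety is \emph{pure} if all Frobenius eigenvalues on $H^i$ have
absolute value $p^{i/2}$ in every complex embedding. An affine paving over $k$
is defined over some finite field, and so implies purity.

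\subsection{Comparison with MV-cycles}

Let $w_0$ be the longest permutation. The set of lattices with
$\mu^{\rm id}=\alpha$ and $\mu^{w_0}=\beta$ is empty or has pure dimension
equal to the height of $\alpha-\beta$. See \cite{MV,A}, and \cite{NP} for
positive characteristic. The closures of its irreducible components are the
\emph{MV-cycles}. In our notation, the height of
$\mu^{\rm id}(L)-\mu^{w_0}(L)$ is $h(z_L)$, where
\[
h(z)=\sum_{i=1}^{n-1}\Big(z([i])+z(\overline{[i]})-z([n])\Big).
\]
Since $X(z)$ is covered by finitely many such sets, we obtain
\begin{equation}\label{eq:dim}
\dim X(z)\le h(z).
\end{equation}

Kamnitzer \cite{K} proved that $P(z)$ is an MV-polytope if and only if
\begin{equation}\label{eq:MV}
z(Sj)+z(Sil)=\max\big\{z(Si)+z(Sjl),\ z(Sl)+z(Sij)\big\}
\end{equation}
for all $S\subseteq[n]$ and all $i<j<l$ outside $S$. Thus a Weyl translate of
$P(z)$ is an MV-polytope if and only if \eqref{eq:MV} holds for some total
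order on $[n]$. We call such an order \emph{admissible}.

\begin{theorem}\label{thm:polytopes}
If $n\le4$, then every $P(L)$ is a Weyl translate of an MV-polytope. For each
$n\ge5$ there is a lattice for which this is false.
\end{theorem}

\begin{theorem}\label{thm:components}
Let $n\ge4$ and $c\ge1$. There is a lattice $L$ such that $P(L)$ is an
MV-polytope and $X(L)$ has at least $c+1$ irreducible components. In
particular, no Weyl translate of $X(L)$ is an MV-cycle.
\end{theorem}

\subsection{Failure of purity}

\begin{theorem}\label{thm:impure}
{\rm(a)} Let $m\ge3$ and $n\ge2m$. There is a lattice $L$ such that $X(L)$ is
an MV-cycle, Frobenius has the eigenvalue $p^{m(m-1)/2}$ on
$H^{m^2-2}(X(L))$, and the sum of the odd Betti numbers is at least
$2^{m-1}-m$. In particular, $X(L)$ is not pure and has no affine paving.

{\rm(b)} For each $n\ge5$ there is a submodular function $z$ such that $X(z)$
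is not pure.
\end{theorem}

\begin{theorem}\label{thm:universal}
Let $\alpha$ be a Frobenius eigenvalue on the cohomology of a smooth
projective variety over $\FF_p$. There are integers $n,j$ and a lattice
$L\subset\KK^n$ such that $p^j\alpha$ is a Frobenius eigenvalue on
$H^*(X(L))$.
\end{theorem}

\section{Combinatorics of admissible orders}\label{sec:polytopes}

Every lattice satisfies a version of \eqref{eq:MV} that does not involve an
order. We prove this first and then ask when an admissible order exists.

\subsection{Three-term relations}

\begin{lemma}\label{lem:three}
Let $z=z_L$. For distinct $i,j,l\notin S$, the maximum of the three sums
appearing in \eqref{eq:MV} is attained at least twice.
\end{lemma}

\begin{proof}
Write $L=g\OO^n$. For $u\in\GL_n(k)$ and $|I|=r$, we have
\[
\Delta_{I,[r]}(gu)=\sum_{|J|=r}\Delta_{I,J}(g)\,\Delta_{J,[r]}(u).
\]
The polynomials $\Delta_{J,[r]}$ are linearly independent and $k$ is infinite.
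So we can choose $u$ such that, for every $I$, the terms of least valuation in
this sum do not cancel. Put $D_I=\Delta_{I,[r]}(gu)$. Then
$z(I)=-\val D_I$ by \eqref{eq:minors}. For $i<j<l$, the Pl\"ucker relation
\[
D_{Sj}D_{Sil}=D_{Si}D_{Sjl}+D_{Sl}D_{Sij}
\]
shows that no one of these products has smaller valuation than both others.
\end{proof}

\subsection{Lattices of rank four}

\begin{prop}\label{prop:four}
If $n=4$, then $z=z_L$ has an admissible order.
\end{prop}

\begin{proof}
For distinct $i,j$, define
\[
a(i,j)=z(ij)-z(i)-z(j),\qquad
b(i,j)=z(\overline{ij})-z(\bar i)-z(\bar j).
\]
Let $d$ denote either $a$ or $b$. Lemma~\ref{lem:three}, with $|S|=0$ or
$|S|=1$ respectively, says that the maximum of $d(i,j)$, $d(j,l)$, $d(i,l)$ is
attained at least twice. Thus $d$ satisfies the ultrametric inequality. In the
same way, \eqref{eq:MV} becomes
\begin{equation}\label{eq:ultra}
d(i,l)=\max\{d(i,j),d(j,l)\}\qquad(i<j<l,\ d=a,b).
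\end{equation}

Call a set $C$ of size two or three a \emph{$d$-cluster} if $d(i,j)<d(i,l)$
for all distinct $i,j\in C$ and all $l\notin C$. Two $d$-clusters are nested
or disjoint. An order in which all clusters are intervals satisfies
\eqref{eq:ultra}. For if \eqref{eq:ultra} fails, then
$d(i,l)<d(i,j)=d(j,l)$. The set consisting of $i$ and all $v$ with
$d(i,v)\le d(i,l)$ is then a cluster containing $i$ and $l$ but not $j$.

Suppose that $\{i,j\}$ is a $d$-cluster with complement $\{l,v\}$. Then
$d(j,l)=d(i,l)$ and $d(j,v)=d(i,v)$, while
\[
d(i,j)<\min\{d(i,l),d(i,v)\},\qquad d(l,v)\le\max\{d(i,l),d(i,v)\}.
\]
So $ij|lv$ is the unique partition of $[4]$ into two pairs that minimizes the
sum of the two values of $d$. For both $d=a$ and $d=b$, this sum differs from
$z(ij)+z(lv)$ by a constant independent of the partition. Hence all
two-element clusters of $a$ and of $b$ are parts of a single partition. After
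relabelling, we may assume that it is $12|34$.

Each of $a$ and $b$ has at most one three-element cluster. Such a cluster is
an interval exactly when the omitted element is first or last. Unless the
omitted elements are the two members of one pair, we can arrange this while
keeping both pairs as intervals. In the remaining case we may assume that
$\{2,3,4\}$ is an $a$-cluster and $\{1,3,4\}$ is a $b$-cluster. Then $\{1,2\}$
is a cluster for neither, because clusters are nested or disjoint. In the
order $1,3,4,2$ every cluster is now an interval.
\end{proof}

\subsection{A lattice of rank five}

For a subspace $U\subseteq k^n$, put $r_U(I)=\dim\pr_I(U)$. We write $p_I(U)$
for its Pl\"ucker coordinates, and call $I$ a \emph{basis} of $U$ if
$p_I(U)\ne0$. Consider the subspaces
\[
U=\langle(1,0,1,0,1),(0,1,0,1,1)\rangle\ \subset\
U'=\{x\in k^5\mid x_1+x_2=x_3+x_4=x_5\}.
\]

\begin{prop}\label{prop:five}
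For the lattice $L=\OO^5+t^{-1}U'+t^{-2}U$, the function $z=z_L$ has no
admissible order.
\end{prop}

\begin{proof}
We have $z=r_U+r_{U'}$. In every characteristic, the only vanishing Pl\"ucker
coordinates of $U$ are $p_{13}$ and $p_{24}$, and those of $U'$ are $p_{125}$
and $p_{345}$. Hence $z$ takes the values $2,4,5,5$ on sets of size $1,2,3,4$,
except that
\[
z(13)=z(24)=3,\qquad z(345)=z(125)=4.
\]
Suppose that an admissible order exists. If $j$ lies between $1$ and $3$, then
\eqref{eq:MV} with $S=\emptyset$ reads $5=6$. So $1$ and $3$ are adjacent, and
likewise $2$ and $4$. If $j$ lies between $1$ and $2$, then \eqref{eq:MV} with
$S=[5]\setminus\{1,2,j\}$ reads $9=10$. So $1$ and $2$ are adjacent, and
likewise $3$ and $4$. These four adjacencies form a cycle, which is impossible
in a total order.
\end{proof}

\section{Lattices in a truncation}\label{sec:lattices}

We now turn from polytopes to varieties. The following lemma lets us increase
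$n$ in any example.

\begin{lemma}\label{lem:stable}
Given $z$ on $[n]$, define $z^+(I)=z(I\cap[n])$ on $[n+1]$. Then
$L\mapsto L\oplus\OO e_{n+1}$ identifies $X(z)$ with $X(z^+)$. Moreover,
$z_{L\oplus\OO e_{n+1}}=(z_L)^+$ and $h(z^+)=h(z)$. If $z$ satisfies
\eqref{eq:MV}, so does $z^+$.
\end{lemma}

\begin{proof}
Let $L'\in X(z^+)$. The inequality for $\{n+1\}$ gives
$\pr_{\{n+1\}}(L')\subseteq\OO e_{n+1}$. By \eqref{eq:z}, the inequality for
$[n]$ gives $\OO e_{n+1}\subseteq L'$. So $L'$ splits as required, and the
first two assertions follow from the definitions. The only new case of
\eqref{eq:MV} has $l=n+1$. It amounts to
$z(Si)+z(Sj)\ge z(S)+z(Sij)$, which is submodularity.
\end{proof}

\subsection{Truncations with many components}

Let $\lambda\in\ZZ^n$ be weakly decreasing, and let $t^{-\lambda}$ be the
diagonal matrix with entries $t^{-\lambda_i}$. The $\GL_n(\OO)$-orbit
$\mathcal G_\lambda$ of $t^{-\lambda}\OO^n$ is smooth, of dimension
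$\sum_{i<j}(\lambda_i-\lambda_j)$. For $L=gt^{-\lambda}\OO^n$ with
$g\in\GL_n(\OO)$, formula \eqref{eq:minors} becomes
\begin{equation}\label{eq:orbit}
z_L(I)=\max_{|J|=|I|}\big(\lambda(J)-\val\Delta_{I,J}(g)\big).
\end{equation}

\begin{prop}\label{prop:components}
Let $n=4$ and $c\ge1$. Put $z(i)=2c$ for all $i$, put $z(12)=z(34)=3c$, and
put $z(I)=4c$ for all other $I$ with $|I|\ge2$. Then $z=z_L$ for some lattice
$L$, the function $z$ satisfies \eqref{eq:MV}, and $X(z)$ has at least $c+1$
irreducible components of dimension $6c$.
\end{prop}

\begin{proof}
Choose $g\in\GL_4(\OO)$ with first two columns $(1,1,0,t^c)$ and
$(0,t^c,1,1)$. Their $2\times2$ minors are units, except for those in rows
$12$ and $34$, which are $\pm t^c$. Let $L=gt^{-\lambda}\OO^4$ with
$\lambda=(2c,2c,0,0)$. By \eqref{eq:orbit}, $z_L$ agrees with $z$ on sets of
size one and two. Since $L\supseteq\OO^4$, the function $z_L$ is monotone.
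Every triple contains a pair with value $4c=\deg L$, so $z_L=z$.

If $i<j<l$, then neither $\{i,l\}$ nor its complement is $\{1,2\}$ or
$\{3,4\}$. So the left side of \eqref{eq:MV} is at least as large as the
right, and equality follows from Lemma~\ref{lem:three}.

By \eqref{eq:dim}, $\dim X(z)\le6c$. For $0\le j\le c$, let
$\lambda^j=(2c,2c-j,j,0)$. The orbit $\mathcal G_{\lambda^j}$ has dimension
$8c-2j$. By \eqref{eq:orbit}, its points satisfy all inequalities defining
$X(z)$, except possibly those for $I=12$ and $I=34$. For a pair $J\ne12$ we
have $\lambda^j(J)\le2c+j\le3c$. The two remaining inequalities therefore say
that
\[
\val\Delta_{12,12}(g)\ge c-j,\qquad \val\Delta_{34,12}(g)\ge c-j.
\]
These are $2(c-j)$ equations on $\GL_4(\OO/t^{2c})$. They have a solution,
namely a permutation matrix with first columns $e_1,e_3$. The group maps
smoothly onto the orbit, so
\[
\dim\big(X(z)\cap\mathcal G_{\lambda^j}\big)\ge(8c-2j)-2(c-j)=6c.
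\]
We have found $c+1$ disjoint locally closed subsets of $X(z)$ of maximal
dimension. Each contains the generic point of a different component.
\end{proof}

\begin{remark}
The Schubert variety $\overline{\mathcal G_{\lambda^c}}$ is a component of
$X(z)$, and none of its points has polytope $P(z)$. So $X(L)$ need not be the
closure of $\{L'\mid P(L')=P(L)\}$.
\end{remark}

\subsection{Truncations inside an ordinary Grassmannian}

We identify $U\in\Gr(m,n)$ with the lattice $L_U=\OO^n+t^{-1}U$, for which
$z_{L_U}=r_U$.

\begin{lemma}\label{lem:matroid}
The variety $X(L_U)$ consists of those $U'\in\Gr(m,n)$ all of whose bases are
bases of $U$.
\end{lemma}

\begin{proof}
Let $L'\in X(L_U)$. The inequalities $z_{L'}(i)\le1$ give
$L'\subseteq t^{-1}\OO^n$. The inequalities $z_{L'}(\bar i)\le m=\deg L'$ give
$L'\supseteq\OO^n$. So $L'=L_{U'}$ for some $U'$, and the condition on $U'$ is
$r_{U'}\le r_U$. This implies that every basis of $U'$ is a basis of $U$. The
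converse holds because $r_U(I)$ is the maximum of $|I\cap B|$ over the bases
$B$ of $U$.
\end{proof}

For $m\ge3$, let
\[
X_m=\{U\in\Gr(m,2m)\mid p_{[m]}(U)=p_{\overline{[m]}}(U)=0\}.
\]

\begin{prop}\label{prop:richardson}
For generic $U\in X_m$ we have $X(L_U)=X_m$, and this variety is an MV-cycle.
\end{prop}

\begin{proof}
The variety $X_m$ is the intersection of the Schubert divisor with the
opposite Schubert divisor. It is therefore irreducible of dimension $m^2-2$
\cite{R}. It contains all coordinate subspaces but two, so no further
Pl\"ucker coordinate vanishes at a generic $U\in X_m$.
Lemma~\ref{lem:matroid} gives $X(L_U)=X_m$.

For such $U$ we have $r_U(I)=\min\{|I|,m\}$, except that
$r_U([m])=r_U(\overline{[m]})=m-1$. Hence
\[
h(r_U)=\sum_{i=1}^{2m-1}\min\{i,2m-i\}-2=m^2-2.
\]
So $\mu^{\rm id}$ and $\mu^{w_0}$ are constant on a dense open subset of
$X_m$, and the height of their difference is $\dim X_m$. This makes $X_m$ an
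MV-cycle.
\end{proof}

\section{Cohomology of truncations}\label{sec:cohomology}

In this section we find classes of the wrong weight, and then classes with
arbitrary Frobenius eigenvalues. The main theorems follow.

\subsection{An impure MV-cycle}

\begin{prop}\label{prop:impure}
Let $A\subseteq[m]$ have size $a\ge2$, and put $e=m^2-\sum_{i\in A}i$. Then
$p^e$ is a Frobenius eigenvalue on $H^{2e+a-2}(X_m)$. Its multiplicity is at
least the number of subsets $A$ with these values of $a$ and $e$.
\end{prop}

\begin{proof}
The complement $\Omega=\Gr(m,2m)\setminus X_m$ is the union of the two open
sets $p_{[m]}\ne0$ and $p_{\overline{[m]}}\ne0$. Each is an affine space of
dimension $m^2$. Their intersection consists of the graphs of invertible maps,
so it is $\GL_m$. The Mayer--Vietoris sequence with compact supports gives
\begin{equation}\label{eq:mayer}
H^i_c(\Omega)\cong H^{i+1}_c(\GL_m)\qquad(i+1<2m^2).
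\end{equation}
The cohomology of $\GL_m$ is an exterior algebra on classes of degree $2i-1$
with Frobenius eigenvalue $p^i$, for $1\le i\le m$. By Poincar\'e duality,
$H_c^*(\GL_m)$ has a basis of eigenvectors indexed by the subsets of $[m]$, in
which $A$ has degree $2e+a$ and eigenvalue $p^e$. By \eqref{eq:mayer}, each
nonempty $A$ gives an eigenvector in $H_c^{2e+a-1}(\Omega)$, and these vectors
are linearly independent.

Now consider the exact sequence
\[
H^{2e+a-2}(X_m)\longrightarrow H_c^{2e+a-1}(\Omega)\longrightarrow
H^{2e+a-1}(\Gr(m,2m)).
\]
The last group is pure of weight $2e+a-1$, which differs from $2e$ when
$a\ge2$. Our eigenvectors therefore map to zero, and so lie in the image of
$H^{2e+a-2}(X_m)$.
\end{proof}

\begin{remark}
The number of $\FF_q$-points of $X_3$ is
\[
\binom63_q-2q^9+|\GL_3(\FF_q)|=1+q+2q^2+2q^3+4q^4+4q^5+3q^6+q^7.
\]
This polynomial has nonnegative coefficients, although $H^7(X_3)\ne0$.
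\end{remark}

\subsection{An impure truncation in rank five}

Let $n=5$, and call the five pairs $12,23,34,45,15$ \emph{sides}. Put
$z(I)=3$ if $I$ is a side, and $z(I)=\min\{2|I|,4\}$ otherwise. This function
is submodular. Indeed, for $|S|=0$, $|S|=1$ and $|S|\ge2$ respectively, the
sum $z(Si)+z(Sj)$ is at least $4$, $6$ and $8$, while $z(S)+z(Sij)$ is at most
$4$, $6$ and $8$.

\begin{prop}\label{prop:pentagon}
Frobenius has the eigenvalue $p^6$ on $H^{13}(X(z))$.
\end{prop}

\begin{proof}
Let $Z$ be the variety of lattices of degree $4$ between $\OO^5$ and
$t^{-2}\OO^5$. The inequalities for sets of size one and four show that
$X=X(z)$ lies in $Z$. Let $Z^\circ=\mathcal G_{(2,2,0,0,0)}$. Its closed
complement $\partial Z$ is the union of the orbits for $(2,1,1,0,0)$ and
$(1,1,1,1,0)$. By \eqref{eq:orbit}, $\partial Z\subseteq X$.

The map sending $L$ to the image of $t^2L$ in $k^5$ makes $Z^\circ$ a bundle
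over $\Gr(2,5)$ with fiber $\mathbb A^6$. By \eqref{eq:orbit},
$X\cap Z^\circ$ is the preimage of the locus $Y$ where $p_I=0$ for all five
sides $I$. On $Y$ the Pl\"ucker relations reduce to
\[
p_{13}p_{24}=p_{24}p_{35}=p_{35}p_{14}=p_{14}p_{25}=p_{25}p_{13}=0.
\]
So $Y$ is a cycle of five projective lines, and $H^1(Y)$ is one-dimensional
with trivial Frobenius action. Consequently Frobenius acts by $p^6$ on the
line $H_c^{13}(X\cap Z^\circ)$.

Since $H^1(\Gr(2,5))=0$, we have $H_c^{13}(Z^\circ)=0$. Therefore
$H^{12}(Z)\to H^{12}(\partial Z)$ is onto. This map factors through
$H^{12}(X)$, so $H^{12}(X)\to H^{12}(\partial Z)$ is onto as well. The exact
sequence of the pair $(X,\partial Z)$ now shows that
$H_c^{13}(X\cap Z^\circ)$ injects into $H^{13}(X)$.
\end{proof}

\begin{remark}
This $z$ is not of the form $z_L$: the conclusion of Lemma~\ref{lem:three}
fails for $S=\emptyset$ and $\{i,j,l\}=\{1,2,3\}$. This is why the example does
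not decide part (ii) of the conjecture for $n=5$.
\end{remark}

\subsection{Counting points}

\begin{prop}\label{prop:count}
Let $Y$ be an affine variety over $\FF_p$. There are an integer $n$, finitely
many lattices $L_\nu\subset\KK^n$, and integers $c_\nu$ such that
\[
(q-1)^{n-1}\,|Y(\FF_q)|=\sum_\nu c_\nu\,|X(L_\nu)(\FF_q)|
\]
for every power $q$ of $p$.
\end{prop}

\begin{proof}
Introduce a variable for each intermediate result in the evaluation of the
equations of $Y$. This presents $Y$ as the set of $(x_0,\dots,x_r)$ with
$x_0=0$ and $x_1=1$ that satisfy a list of equations, each of the form
$x_i+x_j=x_l$ or $x_ix_j=x_l$.

Let $n=(r+1)^2+3$. Name the columns of a $3\times n$ matrix $E,F,D$ and
$A_{ij}$, for $0\le i,j\le r$, and let brackets denote determinants. Impose
the conditions
\[
[E,F,A_{ij}]\ne0,\quad[A_{00},A_{11},E]\ne0,\quad[A_{00},A_{11},F]\ne0,
\quad[A_{00},E,D]\ne0,
\]
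and
\begin{gather*}
[A_{00},A_{11},A_{ii}]=[F,A_{ii},A_{ij}]=[E,A_{jj},A_{ij}]=0,\\
[E,F,D]=[A_{10},A_{01},D]=0,
\end{gather*}
for all $i,j$. All columns are then nonzero, and $E,F,A_{00},A_{11}$ form a
projective frame. A unique element of $\mathrm{PGL}_3$ carries this frame to
$(1:0:0)$, $(0:1:0)$, $(0:0:1)$, $(1:1:1)$. After this normalization, the
conditions say exactly that
\[
D=(1:-1:0),\qquad A_{ij}=(x_i:x_j:1),
\]
where $x_0=0$, $x_1=1$, and $x_2,\dots,x_r$ are arbitrary. The equation
$x_i+x_j=x_l$ is equivalent to $[D,A_{ij},A_{l0}]=0$, and $x_ix_j=x_l$ is
equivalent to $[A_{00},A_{1i},A_{jl}]=0$. Impose these conditions for the
equations on our list.

The number of resulting matrices over $\FF_q$ is
$|\mathrm{PGL}_3(\FF_q)|\,(q-1)^n\,|Y(\FF_q)|$. So the set
$R\subseteq\Gr(3,n)$ of their row spaces has $(q-1)^{n-1}|Y(\FF_q)|$ points
over $\FF_q$.

For a collection $M$ of three-element subsets of $[n]$, let $R_M$ be the locus
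of subspaces whose set of bases is $M$. It is defined over $\FF_p$. Let
$\mathcal M$ be the set of $M$ with $R_M(k)\ne\emptyset$. For each
$M\in\mathcal M$, choose $U\in R_M(k)$ and put $L_M=L_U$. By
Lemma~\ref{lem:matroid},
\[
|X(L_M)(\FF_q)|=\sum_{M'\in\mathcal M,\ M'\subseteq M}|R_{M'}(\FF_q)|.
\]
This system is unitriangular with respect to inclusion. Hence each
$|R_M(\FF_q)|$ is an integer combination of the numbers
$|X(L_{M'})(\FF_q)|$, with coefficients independent of $q$. Finally, $R$ is
defined by the vanishing and nonvanishing of Pl\"ucker coordinates, so it is a
disjoint union of loci $R_M$.
\end{proof}

\subsection{Proofs of the main theorems}

Proposition~\ref{prop:four} gives Theorem~\ref{thm:polytopes} for $n=4$. An
admissible order for $z^+$ restricts to one for $z$. By
Lemma~\ref{lem:stable}, the positive statement therefore descends to $n<4$,
and the counterexample of Proposition~\ref{prop:five} extends to $n>5$. This
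proves Theorem~\ref{thm:polytopes}. Theorem~\ref{thm:components} follows from
Proposition~\ref{prop:components} and Lemma~\ref{lem:stable}, since MV-cycles
are irreducible.

For Theorem~\ref{thm:impure}(a), take the lattice of
Proposition~\ref{prop:richardson}. By Lemma~\ref{lem:stable}, increasing $n$
changes neither the variety nor the value of $h$, so the variety remains an
MV-cycle. Proposition~\ref{prop:impure} with $A=[m]$ gives the eigenvalue
$p^{m(m-1)/2}$ in degree $m^2-2$. Its weight $m^2-m$ is less than $m^2-2$
because $m\ge3$. Every subset $A$ of odd size at least three contributes to
odd cohomology, and there are $2^{m-1}-m$ such subsets. Part (b) follows from
Proposition~\ref{prop:pentagon} and Lemma~\ref{lem:stable}.

It remains to prove Theorem~\ref{thm:universal}. For any variety $Y$ over
$\FF_p$, the trace formula gives
$|Y(\FF_{p^s})|=\sum_\beta m_\beta(Y)\beta^s$ for $s\ge1$. Here $m_\beta(Y)$
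is the alternating sum of the multiplicities of $\beta$ on the groups
$H^i_c(Y)$. The functions $s\mapsto\beta^s$ are linearly independent, so the
point counts determine these integers.

Suppose that $\alpha$ is an eigenvalue for a smooth projective variety $Y$. By
Deligne's theorem \cite{D}, it occurs in only one degree, so
$m_\alpha(Y)\ne0$. Partition $Y$ into affine locally closed subvarieties over
$\FF_p$. One of them, say $Y'$, has $m_\alpha(Y')\ne0$. Let $j$ be the least
integer such that $\beta=p^j\alpha$ has $m_\beta(Y')\ne0$, and apply
Proposition~\ref{prop:count} to $Y'$. By the minimality of $j$, the
coefficient of $\beta^s$ in $(p^s-1)^{n-1}|Y'(\FF_{p^s})|$ is
$\pm m_\beta(Y')\ne0$. Hence $m_\beta(X(L_\nu))\ne0$ for some $\nu$, and
$\beta$ is an eigenvalue on $H^*(X(L_\nu))$. \hfill$\square$

\end{document}
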